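# The range of validity of the Ewens sampling formula in finite populations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ewens sampling formula is the case $\alpha=0$ of the Ewens–Pitman model. Its behaviour for large sample size $n$ is well understood, also when the mutation parameter $\theta$ grows with $n$. The formula is derived, however, by letting the population size $N$ tend to infinity with $n$ and $\theta$ fixed. We determine how far it remains correct in a finite population. For bounded $\theta$ we bound the total variation error, linearly in $n$, for every Cannings model. For the Wright–Fisher model the bound is $O(n/N)$, which extends the known range from about $n=N^{1/6}$ to $n=o(N)$. With an extra factor $\log n$ the bound holds for the whole gene tree, and hence for any mutation mechanism. For large $\theta$ and regular offspring laws the error is $O(\sqrt{\theta n(n+\theta)}/N)$. The resulting ranges for the sampling formula are optimal for the Wright–Fisher model. In particular, the central limit theorem of Contardi, Dolera and Favaro for $\theta=\lambda n$ holds in a Wright–Fisher population if and only if $n=o(N^{2/3})$.

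## 1. Introduction

The Ewens–Pitman model is a family of laws for random partitions of $\{1,\dots,n\}$, with parameters $\alpha\in[0,1)$ and $\theta>-\alpha$ (Pitman, 1995). For $\alpha=0$ it is the sampling formula of Ewens (1972), which gives a partition with block sizes $n_1,\dots,n_k$ the probability

$$\frac{\theta^k\prod_{i=1}^k(n_i-1)!}{\theta(\theta+1)\cdots(\theta+n-1)}.\tag{1}$$

We denote this law by $\Pi_n$. In genetics the blocks are alleles and $\theta$ is the scaled mutation rate. This interpretation led Feng (2007) to let $\theta$ grow with $n$. For $\theta=\lambda n$, Contardi, Dolera and Favaro (2024) proved a law of large numbers (LLN) and a central limit theorem (CLT) for the number $K_n$ of blocks. When $\alpha=0$ these read

$$\frac{K_n}{n}\xrightarrow{p}\mathfrak m_{0,\lambda}:=\lambda\log\Big(1+\frac1\lambda\Big),\tag{2}$$

$$\frac{K_n-n\mathfrak m_{0,\lambda}}{\sqrt{n\mathfrak s^2_{0,\lambda}}}\xrightarrow{w}\mathcal N(0,1),\qquad \mathfrak s^2_{0,\lambda}:=\mathfrak m_{0,\lambda}-\frac{\lambda}{1+\lambda}.\tag{3}$$

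Formula (1) is itself a limit, taken with $n$ and $\theta$ fixed. Thus (2) and (3) say something about populations only if (1) survives when $n$ and $\theta$ grow with the population size. The same caveat applies to every large-sample result derived from (1). This paper finds when it does survive.

A model of Cannings (1974) has $N\ge4$ individuals in each generation. The offspring numbers $\nu=(\nu_1,\dots,\nu_N)$ are exchangeable, sum to $N$, and are i.i.d. over generations. Each child independently, with probability $u>0$, acquires a new mutation and hence a new allele. In the Wright–Fisher model the children choose their parents independently and uniformly. Let $P_n$ be the law of the allelic partition of $n$ individuals drawn without replacement from the stationary population. Let $c_r$ be the probability that $r$ distinct individuals have the same parent. We assume $c:=c_2>0$ and set

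$$\theta:=\frac{2u}{c},\qquad \phi:=\frac{c_3}{c}+\frac1N .$$

For the Wright–Fisher model, $\theta=2Nu$ and $\phi=2/N$.

A finer observation is the *gene tree*. It lists, for each mutation carried by some but not all of the sample, the set of its carriers. Let $P_n^*$ be its law. Let $\Pi_n^*$ be its law under Kingman's coalescent, in which pairs of lineages merge at rate $1$ and each lineage mutates at rate $\theta/2$. The allelic partition under that coalescent has law $\Pi_n$.

**Remark.** Suppose that a mutation changes the type of an individual according to an arbitrary Markov kernel with a stationary law. At equilibrium, the types in the sample are obtained by running this kernel down the gene tree from a stationary root. A bound on the distance between $P_n^*$ and $\Pi_n^*$ therefore covers every such mutation mechanism.

### 1.1 Our contributions

Write $\|\sigma\|=\frac12\sum_x|\sigma(x)|$ for the total variation norm. The first theorem makes no assumption on the offspring law.

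**Theorem 1.1.** *For every $\theta_1>0$ there is a constant $C$ such that, for every Cannings model with $\theta\le\theta_1$ and all $2\le n\le N$:*

*i) $\|P_n-\Pi_n\|\le C\,\phi\, n$;*

*ii) $\|P^*_n-\Pi^*_n\|\le C\,\phi\, n\log n$.*

The condition $\phi\to0$ is the classical necessary and sufficient condition for convergence to Kingman's coalescent at fixed $n$ (Möhle, 2000). If $\mathbb E\nu_1^3$ is bounded and $\operatorname{Var}\nu_1$ is bounded away from zero, then $\phi=O(1/N)$, and (1) holds for all $n=o(N)$.

Call a Cannings model *$A$-regular* if

$$\operatorname{Var}\nu_1\ge 1/A,\qquad \mathbb E\nu_1^4\le A,\qquad \operatorname{Var}\Big(\sum_i\nu_i^2\Big)\le AN.$$

The Wright–Fisher model is $15$-regular.

**Theorem 1.2.** *For every $A$ there is a constant $C$ such that, for every $A$-regular model with $\theta\ge1$ and all $2\le n\le N$,*

$$\|P_n-\Pi_n\|\le C\,\frac{\sqrt{\theta n(n+\theta)}}{N}.$$

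These ranges cannot be enlarged.

**Theorem 1.3.** *Consider Wright–Fisher models with $N\to\infty$, where $\theta$ is bounded away from zero, $\theta=O(n)$ and $\theta=o(N)$.*

*i) $\|P_n-\Pi_n\|\to0$ if and only if $n\sqrt\theta/N\to0$.*

*ii) Let $\theta=\lambda n$ and $n\to\infty$. The number $K_n$ of alleles in the sample satisfies the LLN (2). It satisfies the CLT (3) if and only if $n/N^{2/3}\to0$.*

Because the bounds are in total variation, they apply to all statistics at once. In the stated ranges, every limit theorem in distribution under (1) holds in the population. The neutrality tests of Watterson (1978) and Slatkin (1994) also keep their nominal level asymptotically.

The proofs cannot proceed by coupling genealogies. A Wright–Fisher generation with $k$ lineages contains on average about $k^3/(6N^2)$ triple mergers, so the genealogy ceases to be binary once $n\gg\sqrt N$. We show instead that such events are almost invisible in the data. For bounded $\theta$, one extra merger among $k$ lineages changes the law of the allelic partition by only $O(1/k)$. This remains true when a positive fraction of the other lineages merge in the same generation (Lemma 2.3).

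### 1.2 Related work

The robustness of (1) at fixed $n$ goes back to Kingman (1977, 1982), and Möhle (2000) gave rates for the genealogy. To our knowledge, the widest range previously established for (1) is that of Gan and Ross (2021). Using Stein's method, they bounded the total variation error for the Wright–Fisher model by a quantity that is small when $n\ll N^{1/6}(\log N)^{-1/2}$. They also allow type-dependent mutation, which we do not. Gan, Röllin and Ross (2017) treated Cannings models with finitely many alleles, in smooth metrics.

Melfi and Viswanath (2018a) proved that Wright–Fisher genealogies have at most one merger per generation when $n\le N^{1/3-\varepsilon}$, and no triple mergers when $n\le N^{1/2-\varepsilon}$. Wakeley and Takahashi (2003), Fu (2006), Bhaskar, Clark and Song (2014) and Melfi and Viswanath (2018b) studied expected frequency spectra for larger samples, partly numerically. They found an excess of singletons that grows with $n/N$. Their findings suggest the scale $n\asymp N$, but they do not control the law of the sample.

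Recent work on the regime $\theta=\lambda n$ includes rates of convergence (Ribeiro, 2025) and a joint CLT for the block counts (Bercu et al., 2026). It takes the Ewens–Pitman model as given. For $\alpha=0$, Theorem 1.2 transfers these limit theorems to regular populations when $n=o(N^{2/3})$.

Our reduction to one generation is a standard comparison of Markov kernels, in the spirit of Lindeberg's and Stein's methods. We also use the urn description of lines of descent (Donnelly and Tavaré, 1986; Hoppe, 1987).

### 1.3 Organization of the paper

Sections 2, 3 and 4 prove Theorems 1.1, 1.2 and 1.3. Each defers one technical argument, to Appendices A, B and C respectively. Section 5 lists what remains open.

## 2. Proof of Theorem 1.1

Section 2.1 reduces the problem to one generation, Section 2.2 bounds the effect of a merger, and Section 2.3 concludes. We treat both parts together: "data" means either the allelic partition or the gene tree, and we drop the stars. The laws involved are exchangeable, so labels may be forgotten. Constants depend only on $\theta_1$, and $O(x)$ denotes a signed measure of norm at most $Cx$.

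### 2.1 Reduction to one generation

Let $\mathbf f$ be a multiset of $m$ positive integers with sum $k$. We call its elements *families*. Given a law $\mathsf P$ of data on $m$ individuals, match the individuals with the families at random, and replace each individual by as many identical copies as its family has members. Call the resulting law $\mathsf P\circ\mathbf f$. This operation is a Markov kernel, so it contracts total variation.

Put $Q[\mathbf f]:=\Pi_m\circ\mathbf f$, so that $Q[1^k]=\Pi_k$. Conditioning on the most recent event in the coalescent gives, for $m\ge2$,

$$\sum_{\{F,F'\}}\big(Q[\mathbf f_{FF'}]-Q[\mathbf f]\big)+\frac\theta2\sum_F\big(Q_F[\mathbf f]-Q[\mathbf f]\big)=0.\tag{4}$$

Here $\mathbf f_{FF'}$ is $\mathbf f$ with the families $F$ and $F'$ merged. The law $Q_F[\mathbf f]$ is obtained by giving one new mutation to the whole of $F$.

Now sample $k$ individuals from the population. Let $\mathbf f$ list the sizes of their sibling groups, and let $m$ be the number of groups. Let $\mathsf B$ be the kernel that mutates each individual independently with probability $u$. The $m$ parents form a sample from the previous generation, so $P_k=\mathbb E[P_m\circ\mathbf f]\,\mathsf B$. Hence

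$$\Delta_k\le\varepsilon_k+\mathbb E\Delta_m,\qquad\text{where }\ \Delta_k:=\|P_k-\Pi_k\|,\quad \varepsilon_k:=\big\|\mathbb E\,Q[\mathbf f]\,\mathsf B-\Pi_k\big\|,\tag{5}$$

and $\Delta_0=\Delta_1=0$. For allelic partitions only the parents of non-mutants matter. In that case (5) also holds with their number $m'$ in place of $m$.

**Lemma 2.1.** *Let $w\ge0$ be nonincreasing, and suppose that $\varepsilon_k\le w(k)\,\mathbb E(k-m)$ for $2\le k\le n$. Then $\Delta_n\le\sum_{k=1}^n w(k)$. For allelic partitions the same holds with $m'$ in place of $m$.*

*Proof.* Let $W(k)=\sum_{i\le k}w(i)$. Then $W(k)-\mathbb EW(m)\ge\varepsilon_k$. By (5) and induction on $k$,

$$\Delta_k-W(k)\le \mathbb E[\Delta_m-W(m)]\le \mathbb P(m=k)\,(\Delta_k-W(k)).$$

Since $\mathbb P(m=k)<1$, we get $\Delta_k\le W(k)$. ∎

We record some moment bounds. Write $(x)_r$ for the falling factorial, and put $\hat c_r:=\sum_i(\nu_i)_r/(N)_r$, so that $c_r=\mathbb E\hat c_r$. By the Cauchy–Schwarz inequality,

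$$\Big(\sum_i(\nu_i)_2\Big)^2\le N\sum_i\big[(\nu_i)_3+(\nu_i)_2\big].$$

Thus $\hat c_2^{\,2}\le\hat c_3+\hat c_2/(N-1)$, which gives $\mathbb E\hat c_2^{\,2}\le2c\phi$ and $c\le2\phi$. Two given disjoint pairs are both sibling pairs with probability at most $6\,\mathbb E\hat c_2^{\,2}$.

Let $D$ and $T$ be the numbers of pairs and of triples of siblings in the sample. Then

$$\mathbb ED=\binom k2c,\qquad \mathbb ET\le k^3c\phi,\qquad \mathbb ED(D-1)\le Ck^4c\phi.\tag{6}$$

Since $r-1\ge\binom r2-\binom r3$ for $r\geq1$, we also have

$$\mathbb E(k-m)\ge\mathbb ED-\mathbb ET\ge k^2c/6\qquad\text{if }k\ge2\text{ and }k\phi\le1.\tag{7}$$

### 2.2 The effect of a merger

For allelic partitions, the two lemmas of this section hold for every $\theta>0$.

**Lemma 2.2.** *Let $\mathbf f$ consist of one marked family and $m\ge1$ others. Let $\mathbf f^{(i)}$ be obtained by merging the marked family with the $i$-th of the others. Then*

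$$\Big\|Q[\mathbf f]-\frac1m\sum_{i=1}^mQ[\mathbf f^{(i)}]\Big\|\le\beta_m,$$

*where $\beta_m=\theta/(\theta+m)$ for allelic partitions and $\beta_m=C\log(m+1)/m$ for gene trees.*

*Proof.* Regard $\Pi_{m+1}$ as a law on $\{0,\dots,m\}$. Let $\widetilde\Pi$ be obtained from $\Pi_m$ on $\{1,\dots,m\}$ by making $0$ a copy of a uniformly chosen individual. Replacing $0$ by the marked family, and each $i$ by the $i$-th family, turns these two laws into those in the statement. It therefore suffices to prove that $\|\Pi_{m+1}-\widetilde\Pi\|\le\beta_m$.

Consider a partition in which the block of $0$ has size $b\ge2$. By (1), the ratio of its probabilities under $\widetilde\Pi$ and $\Pi_{m+1}$ is

$$\frac{b-1}{m}\cdot\frac{(b-2)!}{(b-1)!}\cdot(\theta+m)=\frac{\theta+m}{m}.$$

So $\widetilde\Pi$ is $\Pi_{m+1}$ conditioned on $\{b\ge2\}$, an event of probability $m/(\theta+m)$. Gene trees are treated in Appendix A. ∎

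Lemma 2.2 controls only an average of mergers. The next lemma extracts a bound on each one. Define the *excess* $e(\mathbf f)$ as the sum of $\mathbf f$ minus its number of families.

**Lemma 2.3.** *Let $\mathbf f$ have sum $k$, and let $\mathbf f'$ be obtained from it by merging a family of size one into another family. If $e(\mathbf f')\le k/10$, then $\|Q[\mathbf f']-Q[\mathbf f]\|$ is at most $2\theta/(\theta+k)$ for allelic partitions, and at most $C(\log k)/k$ for gene trees.*

*Proof.* Let $\Gamma$ be the largest such distance for the given $k$, and take a pair that attains it. Mark the receiving family. There are $m=k-e(\mathbf f')\ge0.9k$ other families. Let $p_r$ be the fraction of them that have size $r$. Then $\sum_rp_r(r-1)\le1/9$, and so $p_1\ge8/9$.

A family of size $r\ge2$ can be merged with the marked one in $2r-1$ elementary steps. First split it into families of size one, and then merge these into the marked family one at a time. Every intermediate multiset has excess at most $e(\mathbf f')$. This merger therefore changes the law by at most $(2r-1)\Gamma\le3(r-1)\Gamma$.

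Isolating the terms with $r=1$ in Lemma 2.2 gives

$$\tfrac89\,\Gamma\le\beta_m+3\Gamma\sum_rp_r(r-1)\le\beta_m+\tfrac13\,\Gamma.$$

Hence $\Gamma\le\frac95\beta_m$, which yields both bounds. ∎

### 2.3 The error in one generation

Fix $k\ge2$. Let $\Lambda=1/k$ for allelic partitions and $\Lambda=(\log k)/k$ for gene trees. Let $\mathsf M$ be the kernel that mutates one uniformly chosen individual, and put $V:=\Pi_k\mathsf M-\Pi_k$. We claim that every $\mathbf f$ with sum $k$ satisfies

$$Q[\mathbf f]=\Pi_k-\frac{\theta D}{k-1}\,V+O\Big(\Lambda T+\frac{\Lambda D(D-1)}{k}\Big),\tag{8}$$

where $D$ and $T$ count the pairs and triples within families.

If $D=0$ there is nothing to prove. If $D=1$, then (8) is exact by (4) applied to $1^k$. If $D\ge2$ and $D>k/10$, then (8) is trivial, because $\Lambda D(D-1)/k\ge(1+D/k)/C$.

Suppose now that $D\le k/10$. Put $\mathcal Q(d):=Q[2^d1^{k-2d}]$, and apply (4) to this multiset when $d+1\le k/10$. All but $O(kd)$ of the $\binom k2$ pairs of individuals correspond to a merger of two families of size one. By Lemma 2.3, every merger in (4) has effect $O(\Lambda)$. So the first sum in (4) is

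$$\binom k2\big(\mathcal Q(d+1)-\mathcal Q(d)\big)+O(kd\Lambda).$$

Lemma 2.3 also gives $\mathcal Q(d)=\Pi_k+O(d\Lambda)$. Hence the second sum is

$$k\big(\mathcal Q(d)\mathsf M-\mathcal Q(d)\big)+O(d)=kV+O(kd\Lambda).$$

Therefore

$$\mathcal Q(d+1)-\mathcal Q(d)=-\frac{\theta}{k-1}V+O\Big(\frac{d\Lambda}k\Big).$$

Summing over $d<D$ proves (8) for $\mathcal Q(D)$. To pass from $\mathbf f$ to $2^D1^{k-2D}$, dissolve the families of size at least three and then form at most $3T$ new pairs. This takes $O(T)$ elementary steps, so $Q[\mathbf f]=\mathcal Q(D)+O(\Lambda T)$. The claim follows.

We may assume that $n\phi$ is smaller than any fixed constant, since otherwise the theorem is trivial. Take expectations in (8), using (6) and $\theta c/2=u$:

$$\mathbb E\,Q[\mathbf f]=\Pi_k-ku\,V+O(\Lambda k^3c\phi).$$

Up to an operator of norm $O(k^2u^2)$, the kernel $\mathsf B$ equals $I+ku(\mathsf M-I)$. Also $u^2\le Cc\phi$. Applying $\mathsf B$ therefore cancels the term in $V$, and by (7),

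$$\varepsilon_k\le C\Lambda k^3c\phi\le C\phi\,(k\Lambda)\,\mathbb E(k-m).$$

Lemma 2.1, with $w=C\phi$ or $w=C\phi\log n$, proves the theorem. ∎

## 3. Proof of Theorem 1.2

Lemma 2.3 loses a factor of order $\theta$. Section 3.1 reduces it to $\sqrt\theta$ for the most frequent events. Section 3.2 analyses an idealized generation, and Section 3.3 compares it with the true one.

We now consider allelic partitions only, and constants depend on $A$. Regularity gives

$$c\asymp N^{-1},\qquad c_3\le CN^{-2},\qquad c_4\le CN^{-3},\qquad \operatorname{Var}\hat c_2\le CN^{-3}.$$

We may assume that $\sqrt{\theta n(n+\theta)}/N$ is smaller than any fixed constant. For $2\le k\le n$ set

$$L:=k+\theta,\qquad a:=\sqrt{k\theta/L}.$$

Then $1/2\le a^2\le k$, and $ak/N$ and $u$ are small. We shall prove that

$$\varepsilon_k\le C\,aL^2/N^2.\tag{9}$$

This suffices. Indeed, $\mathbb E(k-m')\ge\max(ku,k^2c/6)\ge kL/(CN)$ by (7). So Lemma 2.1 applies with $w(k)=C\sqrt{\theta(1+\theta/k)}/N$, and $\sum_{k\le n}w(k)\le C\sqrt{\theta n(n+\theta)}/N$.

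For $k<10^4$, (9) is immediate. Outside an event of probability $O(\theta^2/N^2)$, the sample contains at most one sibling pair or one mutant, and not both. Up to the same error, these two events have probabilities $\binom k2c$ and $k\theta c/2$. Their effects cancel by (4).

From now on $k\ge10^4$, and we put

$$d_0:=\lfloor k/(100a)\rfloor\in[\sqrt k/200,\;k/70],\qquad j_0:=\lfloor k/4\rfloor.$$

### 3.1 Sharper bounds for small families

Write $Q[\mathbf f;\mathbf g]$ for $Q[\mathbf f]$ with extra blocks of sizes $\mathbf g$ appended. To *freeze* some families is to remove them from $\mathbf f$ and append their union as one block. In (4), $Q_F$ is obtained by freezing $F$.

**Lemma 3.1.** *Let $\mathbf f$ have sum in $[k/2,k]$ and excess at most $d_0$. Consider $r$ families of size one.*

*i) For $r=2,3$, merging them changes $Q[\mathbf f;\mathbf g]$ by at most $CaL^{r-1}/k^r$.*

*ii) For $r=1,2$, freezing them changes $Q[\mathbf f;\mathbf g]$ by at most $CaL^{r}/(\theta k^r)$.*

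*Proof.* We may ignore $\mathbf g$. The number $m$ of families is of order $k$.

First apply the operation to $r$ uniformly chosen families. The averaged law is $\mathsf P\circ\mathbf f$, where $\mathsf P$ is $Q[r,1^{m-r}]$ in case i) and $Q[1^{m-r};r]$ in case ii). Let $M_i$ be the number of blocks of size $i$. By (1), the density of $\mathsf P$ with respect to $\Pi_m$ is proportional to

$$Y=m-\sum_{i<r}iM_i\quad\text{in case i)},\qquad Y=M_r\quad\text{in case ii)}.$$

For i), this holds because a block of size $b\ge r$ contributes $\binom br(b-r)!/(b-1)!=b/r!$. Hence $\|\mathsf P-\Pi_m\|\le\sqrt{\operatorname{Var}Y}/\mathbb EY$, with moments taken under $\Pi_m$.

The formula of Watterson (1974) states that

$$\mathbb E(M_i)_j=\Big(\frac\theta i\Big)^j\frac{(m)_{ij}}{(m+\theta-1)_{ij}}.$$

For $\theta\ge1$ and $i=1,2$, it gives $\operatorname{Var}M_i\le\mathbb EM_i\asymp a^2(k/L)^{i-1}$. In case i) it also gives

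$$\mathbb EY=m\prod_{i=1}^{r-1}\frac{m-i}{m-i+\theta}\asymp k(k/L)^{r-1}.$$

Since $1/a=aL/(\theta k)$, the averaged operation obeys the stated bounds.

It remains to discard the choices that include a family of size at least two. They have probability at most $3d_0/m\le\min(1/10,C/a)$. In case ii) they therefore contribute at most $C/a$, which is within the bound.

In case i), Lemma 2.3 shows that merging families of sizes $s_1,\dots,s_r$, not all equal to one, has effect at most $C(\theta/L)\sum_i(s_i-1)$. These choices thus contribute at most $C(\theta/L)\,d_0/m\le Ca/k$, which is again within the bound. ∎

### 3.2 An idealized generation

For $d\le d_0$ and $j\le j_0$ put

$$\mathcal Q(d,j):=Q[2^d1^{k-j-2d};1^j].$$

Extend this by $\mathcal Q(d,j):=\mathcal Q(d\wedge d_0,j\wedge j_0)$. Let $\nabla_1$ and $\nabla_2$ be the forward differences in $d$ and $j$. By Lemma 3.1,

$$\|\nabla_1\mathcal Q\|\le CaL/k^2,\qquad\|\nabla_2\mathcal Q\|\le CaL/(\theta k).\tag{10}$$

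Let $\mathcal G:=\binom k2\nabla_1+\frac{k\theta}2\nabla_2$. We claim that

$$\|\mathcal G\mathcal Q(d,j)\|\le CaL\Big(\frac{dL}{k^2}+\frac jk+\mathbf 1\{d\ge d_0\}\Big).\tag{11}$$

If $d\ge d_0$ or $j\ge j_0$, this follows from (10). Otherwise subtract (4) from $\mathcal G\mathcal Q(d,j)$. Four groups of terms remain.

* There are only $k-j-2d$ families of size one, rather than $k$. By (10), this discrepancy contributes at most $CaL(d+j)/k$.
* There are at most $kd$ mergers of a pair with a family of size one. Dissolving the pair and using Lemma 3.1 i), each has effect at most $CaL^2/k^3$.
* There are at most $d^2\le dk/a$ mergers of two pairs. By Lemma 2.3, each has effect at most $C\theta/L=Ca^2/k$.
* There are $d$ pairs to freeze, each with weight $\theta/2$. Dissolving the pair and using Lemma 3.1 ii), each has effect at most $CaL^2/(\theta k^2)$.

These bounds add up to (11).

Let $D_t$ and $J_t$ be independent Poisson variables with means $\binom k2t$ and $k\theta t/2$. Put $\mathcal R(t):=\mathbb E\mathcal Q(D_t,J_t)$. Then $\mathcal R(0)=\Pi_k$ and $\mathcal R'(t)=\mathbb E\,\mathcal G\mathcal Q(D_t,J_t)$.

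For $t\le c$ we have $2e\,\mathbb ED_t/d_0\le Cak/N\le1/2$. The Poisson tail bound and $a^2\le Cd_0^2$ give

$$\mathbb P(D_t\ge d_0/2)\le C(ak/N)^2\,2^{-d_0/2}\le C(k/N)^2.\tag{12}$$

By (11) and (12), $\|\mathcal R'(t)\|\le CaL^2/N$ on $[0,c]$. Therefore

$$\|\mathcal R(c)-\Pi_k\|\le CaL^2/N^2.\tag{13}$$

### 3.3 The true generation

Let $J$ be the number of mutants in the sample. It is $\mathrm{Bin}(k,u)$ and independent of $D$. If $\mathbf f'$ lists the sibling groups of the non-mutants, then $\mathbb E\,Q[\mathbf f]\mathsf B=\mathbb E\,Q[\mathbf f';1^J]$. Let $d_W$ denote the Wasserstein distance. The next lemma is proved in Appendix B.

**Lemma 3.2.** $d_W(D,D_c)\le Ck^3/N^2$.

Together with (12), it gives

$$\mathbb P(D>d_0)\le C(k/N)^2+2d_W(D,D_c)/d_0\le Cak^2/N^2.$$

Also $\mathbb P(J>j_0)\le2^ku^{k/4}\le Cu^2$. Both probabilities are within the bound (9).

On the event $\{D\le d_0,\ J\le j_0\}$, we transform $\mathbf f'$ into $2^D1^{k-J-2D}$ in three steps.

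1. Dissolve the families of size at least four. Their expected total size is at most $Ck^4/N^3$. By Lemma 2.3 the expected effect is at most $C\theta k^4/(LN^3)=Ca^2k^3/N^3\le Cak^2/N^2$.
2. Dissolve the families of size three. By Lemma 3.1 the expected effect is at most $C(aL^2/k^3)\,\mathbb ET\le CaL^2/N^2$.
3. Form the missing pairs. Each of the $D$ sibling pairs that is no longer present either contains a mutant or lies in a sibling triple. Their expected number is at most $k^2cu+3\mathbb ET\le Ck^2L/N^2$. By (10) the expected effect is at most $CaL^2/N^2$.

Finally, $d_W(J,J_c)\le ku^2$. So (10) and Lemma 3.2 give

$$\|\mathbb E\mathcal Q(D,J)-\mathcal R(c)\|\le C\frac{aL}{k^2}\cdot\frac{k^3}{N^2}+C\frac{aL}{\theta k}\,ku^2\le C\frac{aL^2}{N^2}.$$

With (13), this proves (9) and the theorem. ∎

## 4. Proof of Theorem 1.3

The two sufficiency statements follow from Theorems 1.1 and 1.2 and from (3). For the rest, Section 4.1 estimates the first two moments of the number of alleles, and Section 4.2 concludes. Constants now depend on a lower bound for $\theta$ and an upper bound for $\theta/n$.

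### 4.1 The number of alleles

Under $\Pi_k$, the number of blocks has mean $h(k):=\sum_{i=0}^{k-1}\theta/(\theta+i)$. For one Wright–Fisher generation started from $k$ individuals, put

$$X:=k-m',\qquad \eta(k):=ku-\mathbb E[h(k)-h(m')].$$

The following lemma is proved in Appendix C.

**Lemma 4.1.** *There are $\epsilon_0>0$ and $k_1$, depending only on the lower bound for $\theta$, such that the following hold whenever $k\geq1$ and $k+\theta\le\epsilon_0N$:*

*i) $\mathbb EX\asymp k(k+\theta)/N$;*

*ii) $|\eta(k)|\le C\theta k^2/N^2$, and $\eta(k)\ge\theta k^2/(50N^2)$ if $k\ge k_1$;*

*iii) $\operatorname{Var}h(m')\le C\big(\theta/(\theta+k)\big)^2\,\mathbb EX$.*

Assume that $n+\theta\le\epsilon_0N$ and $n\to\infty$, and put $b:=\theta n/N$. Trace the sample backwards, stopping each lineage at its first mutation. Let $k_t$ be the number of lineages left after $t$ generations, and let $J_t$ be the number of them that mutate at the next step. Each mutation counted in this way founds one allele of the sample, so $K_n=\sum_tJ_t$. Hence

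$$K_n-h(n)=\sum_t\eta(k_t)+\sum_t\big[J_t-h(k_t)+h(k_{t+1})-\eta(k_t)\big].\tag{14}$$

The second sum has martingale increments.

By Lemma 4.1, $|\eta(k)|\le C(\theta/N)\,\mathbb EX$. The decrements of $k_t$ add up to its initial value. So, from any starting point $k\le n$,

$$\mathbb E\sum_t|\eta(k_t)|\le C\theta k/N.\tag{15}$$

The Markov property then gives $\mathbb E\big(\sum_t|\eta(k_t)|\big)^2\le Cb^2$.

For $k\ge k_1$, Lemma 4.1 also gives $\eta(k)\ge\frac{\theta}{CN}\frac k{k+\theta}\,\mathbb EX$. Since $k/(k+\theta)$ increases in $k$, there is $\gamma>0$ such that, for large $n$,

$$\mathbb EK_n-h(n)\ge\frac{\theta}{CN}\sum_{i=k_1}^n\frac i{i+\theta}-\frac{C\theta k_1}N\ge\gamma b.\tag{16}$$

In the same way, Lemma 4.1 iii) shows that the conditional variances of $h(k_{t+1})$ have expected sum at most

$$C\sum_{i\ge1}\frac{\theta^2}{(\theta+i)^2}\le C\theta.\tag{17}$$

### 4.2 Conclusion

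*Part i).* Suppose that $n\sqrt\theta/N$ stays bounded away from zero along a subsequence. Then $n\to\infty$ and $\theta\le Cb^2$. The distance $\|P_n-\Pi_n\|$ is nondecreasing in $n$, and $\theta=o(N)$. We may therefore reduce $n$ so that $n+\theta\le\epsilon_0N$, while keeping these properties and $\theta=O(n)$.

Let $K_{n'}$ be the number of alleles among the first $n'=\lfloor\delta n\rfloor$ individuals, and put

$$Y:=K_n-K_{n'}-h(n)+h(n').$$

By (15) and (16), we can fix $\delta>0$ so that $\mathbb EY\ge\gamma b/2$ under $P_n$.

Subtract from (14) the same decomposition for the subsample, marking its quantities with primes. Given the past, $J_t-J_t'$ is $\mathrm{Bin}(k_t-k_t',u)$. Its conditional variances therefore have expected sum at most

$$\mathbb E(K_n-K_{n'})\le h(n)-h(n')+Cb\le C\theta.$$

With (17) and the second-moment bound after (15), this gives $\mathbb EY^2\le C(\theta+b^2)\le Cb^2$ under $P_n$.

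Under $\Pi_n$, $K_n-K_{n'}$ is a sum of independent Bernoulli variables. So $Y$ has mean zero and variance at most $C\theta\le Cb^2$. The Cauchy–Schwarz inequality now yields

$$\gamma b/2\le Cb\,\|P_n-\Pi_n\|^{1/2}.$$

Thus the distance does not tend to zero.

*Part ii).* Here $h(n)=n\mathfrak m_{0,\lambda}+O(1)$ and $b=\lambda n^2/N=o(n)$. The conditional variances of $J_t$ have expected sum at most $\mathbb EK_n\le n$. So (14), (15) and (17) give

$$\mathbb E(K_n-h(n))^2\le C(n+b^2)=o(n^2),$$

which proves (2).

Suppose that $n/N^{2/3}$ stays bounded away from zero along a subsequence. Then $\sqrt n\le Cb$. The variables $(K_n-h(n))/b$ are therefore bounded in $L^2$, and by (16) their means are at least $\gamma$. If (3) held, a further subsequence would converge weakly to a centred, possibly degenerate, Gaussian law. This contradicts uniform integrability. ∎

## 5. Discussion

In the Wright–Fisher model, formula (1) holds exactly when $n\sqrt\theta=o(N)$, under the conditions of Theorem 1.3. In the regime $\theta=\lambda n$, the LLN is more robust than the CLT. The reason is a bias in $K_n$ of order $n^2/N$, which overtakes the fluctuations at $n\asymp N^{2/3}$.

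Several questions remain open.

* The gene tree determines the allelic partition, so Theorem 1.3 shows that $n=o(N)$ is necessary in Theorem 1.1 ii). We do not know whether the factor $\log n$ can be removed.
* Necessity is proved only for the Wright–Fisher model with the usual calibration $\theta=2Nu$. It identifies the threshold, but not the exact order of the distance below it.
* Our results concern $\alpha=0$. Splitting each block by an independent $(\alpha,0)$ partition turns (1) into the Ewens–Pitman model (Pitman and Yor, 1997), so the upper bounds pass to allelic partitions refined in this way. An analogue for population dynamics that produce $\alpha>0$ directly would need a new argument.

## Appendices

### A. Proof of Lemma 2.2 for gene trees

We may assume $m\ge2$. Up to labels, a gene tree consists of a rooted tree $\mathcal T$, whose edges are mutations and some of whose vertices are the alleles of the sample, together with the count of each allele. We must compare $\Pi_{m+1}$ and $\widetilde\Pi$ as laws of the triple (tree, counts, allele of individual $0$).

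*The tree depends on few individuals.* In the coalescent of $m$ individuals, call a lineage *active* if a path without mutations joins it to the sample. The number of active lineages falls from $m$ to $0$ in unit steps. The step from $i$ is a mutation with probability $\theta/(\theta+i-1)$, and otherwise it is a merger of a uniformly chosen active pair.

Read forwards in time, the active lineages form Hoppe's urn (Donnelly and Tavaré, 1986; Hoppe, 1987). Number them in order of appearance, and give the alleles i.i.d. continuous names. When $i$ lineages are active, they then carry alleles $\xi_1,\dots,\xi_i$, where $\xi=(\xi_1,\dots,\xi_m)$ is an exchangeable Pólya sequence. The mutation steps are the $K_m$ positions at which an allele first appears in $\xi$.

Each mutation step creates one inactive lineage. Inactive lineages mutate and merge at the usual rates, without affecting the active ones. When one of them merges with an active lineage, the number of that lineage is uniform on $\{1,\dots,i\}$. There are at most $K_m$ such *attachments*.

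The whole inactive process, including these numbers, can be generated from the positions of first appearance and an independent variable $\omega$. The tree $\mathcal T=\mathcal T(\xi,\omega)$ is determined by this process and by the values of $\xi$ at the positions of first appearance and of attachment.

*The coupling.* Let $p$ be uniform on $\{1,\dots,m\}$ and independent of $(\xi,\omega)$. Obtain $\xi'$ by resampling $\xi_p$ from its conditional law given the other coordinates. Then $(\xi,\xi',p)$ and $(\xi',\xi,p)$ have the same law.

Put $\mathcal T'=\mathcal T(\xi',\omega)$. We have $\mathcal T=\mathcal T'$ unless $p$ is a position of first appearance in $\xi$ or $\xi'$, or a position of attachment. Hence

$$\mathbb P(\mathcal T\ne\mathcal T')\le3\,\mathbb EK_m/m\le C\log(m+1)/m.$$

Let $\mathbf n$ be the allele counts of $\xi$ with $\xi'_p$ added. These are also the counts of $\xi'$ with $\xi_p$ added. Consider the triples $(\mathcal T,\mathbf n,\xi_p)$ and $(\mathcal T',\mathbf n,\xi_p)$, which agree when $\mathcal T=\mathcal T'$.

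Given $(\xi,\omega,p)$, the law of $\xi_p'$ is within $C/m$ of that of a uniformly chosen entry of $\xi$. Up to an error $C/m$, the first triple is therefore obtained by duplicating a uniform individual in a sample from $\Pi_m$, and then marking a uniform individual of the enlarged sample. By (4) applied to $1^{m+1}$, its law is within $C/m$ of $\Pi_{m+1}$.

Symmetrically, given $(\xi',\omega,p)$, the law of $\xi_p$ is within $C/m$ of that of a uniformly chosen entry of $\xi'$. Up to an error $C/m$, the second triple is therefore obtained by duplicating a uniform individual and marking the duplicate. This is $\widetilde\Pi$. The triangle inequality completes the proof. ∎

### B. Proof of Lemma 3.2

Condition on $\nu$, and put $\hat\mu:=\binom k2\hat c_2$. We may assume $\hat\mu>0$. For a $1$-Lipschitz test function, the solution of the Poisson Stein equation has increments at most $1$ in absolute value (Barbour and Xia, 2006). Hence

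$$d_W\big(D,\mathrm{Poi}(\hat\mu)\big)\le\hat\mu\,\mathbb E|D+1-D^s|$$

for any coupling of $D$ with its size-biased version $D^s$.

Let $S$ be the sample, and let $\{y,y'\}$ be an independent, uniformly chosen sibling pair of the population. Let $S'$ be a uniform $(k-2)$-subset of $S\setminus\{y,y'\}$. The number of sibling pairs in $S'\cup\{y,y'\}$ has the law of $D^s$. It equals $1+D'+Z$, where $D'\le D$ counts the pairs within $S'$, and $Z$ counts the pairs between $S'$ and $\{y,y'\}$. We have

$$\mathbb EZ=2(k-2)\frac{\hat c_3}{\hat c_2},\qquad \mathbb ED'=\frac{\binom{k-2}2}{\binom{N-2}2}\Big[\binom N2\hat c_2-1-2(N-2)\frac{\hat c_3}{\hat c_2}\Big].$$

It follows that

$$\mathbb E|D+1-D^s|\le\mathbb EZ+\mathbb E(D-D')\le 2k\hat c_2+4k\frac{\hat c_3}{\hat c_2}+\frac{k^2}{N^2}.$$

Multiply by $\hat\mu$ and average over $\nu$. By regularity, the distance from $D$ to the mixed Poisson law is at most $Ck^3/N^2$.

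Finally, for $1$-Lipschitz $f$, the function $x\mapsto\mathbb Ef(\mathrm{Poi}(x))$ has second derivative at most $2$ in absolute value. The mixed Poisson law is therefore within $\operatorname{Var}\hat\mu\le Ck^4/N^3$ of the law of $D_c$. ∎

### C. Proof of Lemma 4.1

Put $\ell:=\theta+k-1$ and $\mu:=k\ell/(2N)$, so that $ku=\theta\mu/\ell$. Reveal the $k$ children one at a time. Child $i+1$ contributes to $X$ if it mutates, or if it picks the parent of an earlier non-mutant.

Given the past, this has probability at most $u+i/N$. These bounds sum to $\mu$, so

$$\mathbb E(X)_r\le\mu^r\qquad(r\ge1).$$

The unconditional probability is $1-(1-u)\big(1-(1-u)/N\big)^i$. Expanding and summing over $i$ gives

$$\mu-\mathbb EX=\frac1{N^2}\Big[\binom k2\theta+\binom k3\Big]\big(1+O(\epsilon_0)\big).$$

The bracket lies between $k(k-2)\ell/6$ and $k^2\ell/2$. This proves i).

For ii), note that $\eta(1)=0$, and let $k\ge2$. Expanding $h(k)-h(m')=\sum_{i<X}\theta/(\ell-i)$ gives

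$$\eta(k)=\frac\theta\ell(\mu-\mathbb EX)-\frac{\theta}{2\ell^2}\mathbb E(X)_2-\mathbb ER,\qquad R:=\sum_{i<X}\frac{\theta i^2}{\ell^2(\ell-i)}\ge0.$$

The terms of $R$ with $i\le k/2$ have $\ell-i\ge\ell/C$. Their expected sum is at most $C\theta(\mu^2+\mu^3)/\ell^3$.

Each remaining term is at most $k^2/\ell^2$. Such terms occur only if $X\ge r:=\lfloor k/2\rfloor+2$, which has probability at most $\mu^r/r!\le C\mu^22^{-k}$ when $\epsilon_0$ is small. Altogether,

$$\mathbb ER\le C\,\frac{\theta k^2}{N^2}\Big(\frac1k+\epsilon_0\Big).$$

Thus $|\eta(k)|\le C\theta k^2/N^2$, and

$$\eta(k)\ge\frac{\theta k^2}{N^2}\Big(\frac16-\frac18-\frac Ck-C\epsilon_0\Big).$$

This proves ii), for $\epsilon_0$ small and $k_1$ large.

For iii), let $m''$ be the number of parents of the non-mutants among $k-1$ of the children. Given these children, the last one increases $h(m'')$ by $\theta/(\theta+m'')$, except with probability at most $u+k/N$, when it leaves it unchanged. The Efron–Stein inequality gives

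$$\operatorname{Var}h(m')\le k\Big(u+\frac kN\Big)\,\mathbb E\Big(\frac\theta{\theta+m''}\Big)^2.$$

Since $m''$ stochastically dominates $\mathrm{Bin}(k-1,1/2)$, the last expectation is at most $C\theta^2/(\theta+k)^2$. Together with i), this proves iii). ∎
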